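\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Relative Bogomolov's inequality by a pencil]%
{A short proof of relative Bogomolov's inequality \\ by means of a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bogomolov's inequality, weak positivity, semistable vector bundle}
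\subjclass{Primary 14J60, 14C20; Secondary 14H10}

\begin{abstract}
Let $E$ be a vector bundle of rank $r$ on a family of curves $f : X \to Y$
over a smooth base. A theorem of Moriwaki says that semistability of $E$ on a
single good fiber $X_y$ makes $f_*(2rc_2(E) - (r-1)c_1(E)^2)$ weakly positive
at $y$. We give a short proof of this theorem and of the more general one from
which Moriwaki derives it. A pencil maps the family to $\PP^1 \times Y$, and
the required sections then come from the cohomology of line bundles on
$\PP^1$. The proof uses no duality, no Bertini theorem, no tensor product
theorem for semistable bundles and no Grothendieck-Riemann-Roch theorem.
It also shows that two hypotheses of the original statements can be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are integral and, unless we say otherwise, defined over one
algebraically closed field $k$. Points need not be closed.

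Consider quasi-projective varieties $X$ and $Y$, with $Y$ smooth and
$\dim X = \dim Y + 1$, and a projective surjective morphism $f : X \to Y$.
We call such an $f$ a \emph{family of curves}. It need not be flat, and $X$
may have arbitrary singularities. The geometric fiber over $y \in Y$ is
written $X_{\bar{y}}$. A vector bundle $E$ of rank $r$ on $X$ has the
\emph{discriminant divisor}
\[
\dis_{X/Y}(E) = f_*\left( (2rc_2(E) - (r-1)c_1(E)^2) \cap [X] \right)
\in \Pic(Y).
\]
Our purpose is to give a simple proof of the following theorem of Moriwaki
(cf. Corollary~\ref{cor:dis}).

\begin{IntroTheorem}[$\ch(k) = 0$]
\label{thm:A}
Let $f : X \to Y$ be a family of curves which is flat over a point $y$.
Suppose that $X_{\bar{y}}$ is reduced and that $E$ pulls back to a semistable
bundle on every component of its normalization. Then $\dis_{X/Y}(E)$ is weakly
positive at $y$. Thus, given an ample divisor $A$ on $Y$ and an integer
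$l > 0$, some positive multiple of $l\dis_{X/Y}(E) + A$ has a global section
not vanishing at $y$.
The same is true in positive characteristic with ``strongly semistable'' in
place of ``semistable''.
\end{IntroTheorem}

This is \cite[Theorem~A]{Mo1}, where $X_{\bar{y}}$ is also required to be
Gorenstein. It is the source of the results of \cite{Mo1} on divisors on
$\overline{\mathcal{M}}_g$ and on effective Bogomolov's conjecture; we do not
repeat those deductions. Moriwaki obtains it from a cohomological statement,
\cite[Theorem~2.4]{Mo1}, which we prove in the following form
(cf. Corollary~\ref{cor:sym}).

\begin{IntroTheorem}[$\ch(k) \geq 0$]
\label{thm:B}
Let $f : X \to Y$ be a family of curves which is flat over $y$, and $F$ a
vector bundle on $X$ with $f_*(c_1(F) \cap [X]) = 0$. Suppose that, for some
line bundle $L$ on $X_{\bar{y}}$ and infinitely many $m$,
\[
H^0(X_{\bar{y}}, \Sym^m(F_{\bar{y}}) \otimes L) = 0.
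\]
Then $f_*((c_2(F) - c_1(F)^2) \cap [X])$ is weakly positive at $y$.
\end{IntroTheorem}

The statement in \cite{Mo1} has the further hypothesis that
$H^1(X_{\bar{y}}, \Sym^m(F_{\bar{y}}) \otimes M) = 0$ for a second line bundle
$M$ and all large $m$.

The idea is best seen when $X = \PP^1 \times Y$. Let $r$ be the rank of $F$
and put $R_m = R^1f_*(\Sym^m(F)(-b))$ for a fixed large $b$. The class
$c_1(R_m)$ grows like $m^{r+1}$ times the divisor of Theorem~\ref{thm:B},
while the rank of $R_m$ is only $O(m^{r-1})$. So it is enough to find a line
bundle $H$ on $Y$ such that all the sheaves $R_m \otimes H^m$ are globally
generated. For suitable $H$ and $c$, the bundle $F \otimes f^*H$ is a quotient
of a sum of copies of $\OO(-c)$. Since $R^1f_*$ is right exact,
$R_m \otimes H^m$ is a quotient of a sum of copies of $R^1f_*\OO(-cm-b)$, and
this is a \emph{trivial} bundle. The general case is no harder: after a
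birational modification away from $X_y$, a pencil gives a morphism
$X \to \PP^1 \times Y$ which is finite over a neighborhood of $y$.

\medskip
Let us compare this with earlier work. When $Y$ is a projective curve and $X$
is smooth, Theorem~\ref{thm:A} follows from Bogomolov's instability theorem
\cite{Bo}; see \cite[\S2.4]{BS}. For a general base, the only proof known to
us is that of \cite{Mo1}. It was carried over to normal bases in \cite{Mo2},
and to arithmetic varieties in \cite{KM}. From it we keep the plan of
approximating the divisor by the classes $c_1(R_m)$, and the passage from
global generation of a sheaf to positivity of its determinant. Its central
step, the global generation, is done differently here. Moriwaki chooses an
integral multisection by Bertini's theorem and uses the connecting homomorphism
of the restriction sequence. That homomorphism is surjective because of the
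vanishing of $H^1$, which in Theorem~\ref{thm:A} comes from Serre duality on
the Gorenstein fiber. All of this is replaced by
Proposition~\ref{prop:generation}, which needs no vanishing, flatness or
semistability. We have not seen this argument elsewhere, although pencils and
finite projections are familiar tools in the subject (see, e.g., \cite{La}),
and linear bounds for the slopes of direct images over a curve are well known
(see \cite[\S8]{Ch}).

Two other ingredients of \cite{Mo1} are removed by known devices. In place of
the Riemann-Roch theorem for singular varieties we take finite differences,
following Snapper and Kleiman \cite[Chapter~I]{Kl}. In place of the
semistability of $\Sym^m(E \otimes E^{\vee})$ we use Bogomolov's bundles
$\Sym^{rm}(E) \otimes (\det E)^{-m}$ and Miyaoka's nef class \cite[\S3]{Mi}.
Zhang \cite{Zh} has recently combined this class with a linear slope bound
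to obtain adelic discriminant inequalities. These are inequalities of
intersection numbers, and do not concern sections at a prescribed point.

Apart from basic facts on coherent cohomology and Chern classes, we rely only
on the Riemann-Roch theorem for a curve and, in \S\ref{sec:semistable}, on
Kleiman's theorem on nef divisors.

\section{Elementary facts on weak positivity and first Chern classes}

This section fixes the terminology and records one standard formula.

Let $Y$ be a smooth quasi-projective variety of dimension $n$, and $y \in Y$.
A class $D \in \Pic(Y) \otimes \QQ$ is \emph{semi-ample at $y$} if it is
represented by an effective $\QQ$-divisor whose support misses $y$. As in
\cite[\S1]{Mo1}, it is \emph{weakly positive at $y$} if it is the limit, inside
a finite-dimensional subspace of $\Pic(Y) \otimes \QQ$, of classes $D_m$ that
are semi-ample at $y$. In this case $D + A$ is semi-ample at $y$ for every
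ample $\QQ$-divisor $A$, because it is the sum of $D_m$ and $A + (D - D_m)$,
and the latter is ample for large $m$. This gives the assertion about sections
in Theorem~\ref{thm:A}.

The first Chern class of coherent sheaves on $Y$ is additive in exact
sequences. For a torsion sheaf it is the sum of the prime divisors in the
support, counted with their lengths. For a proper morphism $h : P \to Y$ and a
coherent sheaf $G$ on $P$, we put
\[
\lambda_h(G) = \sum_{i} (-1)^i c_1(R^ih_*G).
\]

\begin{Lemma}[$\ch(k) \geq 0$]
\label{lem:polynomial}
Let $P$ be a quasi-projective variety of dimension $n+r$, $h : P \to Y$ a
proper morphism, and $\xi$, $M$ line bundles on $P$. Then, for $m \geq 0$,
$\lambda_h(\xi^m \otimes M)$ is a polynomial in $m$ with coefficients in
$\Pic(Y) \otimes \QQ$, of the form
\[
\frac{h_*(c_1(\xi)^{r+1} \cap [P])}{(r+1)!}\, m^{r+1}
+ (\text{terms of lower degree}).
\]
\end{Lemma}

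\begin{proof}
In the Grothendieck group of coherent sheaves on $P$, let $K_j$ be the subgroup
generated by the sheaves with support of dimension at most $j$. For a cycle
$z = \sum n_i [Z_i]$ put $\langle z \rangle = \sum n_i [\OO_{Z_i}]$. By
d\'evissage, such a sheaf is congruent modulo $K_{j-1}$ to $\langle z \rangle$,
where $z$ is its $j$-dimensional cycle.

Put $\Delta[G] = [\xi \otimes G] - [G]$. On a subvariety $Z$ of dimension $j$,
write $\xi|_Z = \OO_Z(D' - D'')$ with effective Cartier divisors $D'$, $D''$.
Both $\xi|_Z$ and $\OO_Z$ contain $\OO_Z(-D'')$, so
\[
\Delta[\OO_Z] = [\xi|_{D'}] - [\OO_{D''}] \equiv \langle D' - D'' \rangle
\pmod{K_{j-2}}.
\]
Hence $\Delta K_j \subseteq K_{j-1}$ and, by induction on $i$,
$\Delta^i[M] \equiv \langle z_i \rangle$ modulo $K_{n+r-i-1}$ for a cycle $z_i$
representing $c_1(\xi)^i \cap [P]$. Now $\lambda_h$ is additive, it vanishes on
$K_{n-2}$, and $\lambda_h(\langle z \rangle) = h_*(z)$ for every $(n-1)$-cycle
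$z$. It remains to apply $\lambda_h$ to
$[\xi^m \otimes M] = \sum_i \binom{m}{i} \Delta^i[M]$.
\end{proof}

\section{Proof of the main theorem}

We write $p : \PP^1 \times Y \to Y$ for the projection, and $\OO(j)$ for the
pull-back of $\OO_{\PP^1}(j)$ to $\PP^1 \times Y$. The first step is to choose
the pencil.

\begin{Lemma}[$\ch(k) \geq 0$]
\label{lem:pencil}
Let $f : X \to Y$ be a family of curves, and $y$ a point with $\dim X_y = 1$.
There are a projective birational morphism of varieties $\nu : X' \to X$,
a proper $Y$-morphism $\varphi : X' \to \PP^1 \times Y$ and an open
neighborhood $U$ of $y$ such that, over $U$, $\nu$ is an isomorphism and
$\varphi$ is finite.
\end{Lemma}

\begin{proof}
Let $A$ be a very ample line bundle on $X$. Since $k$ is infinite, $A$ has a
section $s$ which vanishes at no generic point of $X_y$, and a section $t$
which vanishes at none of the finitely many zeros of $s$ on $X_y$. Put
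$U = Y \setminus f(\{ s = t = 0 \})$. Let $X' \subseteq \PP^1 \times X$ be the
closure of the graph of $(s : t) : f^{-1}(U) \to \PP^1$, with its natural
morphisms $\nu$ and $\varphi$. A fiber of $\varphi$ over $\PP^1 \times U$ is
proper, and $A$ is both ample and trivial on it. So it is finite.
\end{proof}

The next proposition is the key to the proof.

\begin{Proposition}[$\ch(k) \geq 0$]
\label{prop:generation}
Let $\varphi : X \to \PP^1 \times Y$ be a proper morphism of quasi-projective
varieties which is finite over an open set $U$ of $Y$. Put
$f = p \circ \varphi$ and $T = \varphi^*\OO(1)$. For each coherent sheaf $V$ on
$X$ there is a line bundle $H$ on $Y$ such that
\[
R^1f_*(Q \otimes T^{-b}) \otimes H^m
\]
is generated by global sections at every point of $U$, for all integers $b$,
all $m \geq 1$ and all coherent quotients $Q$ of $V^{\otimes m}$.
\end{Proposition}

\begin{proof}
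Choose $c$ and $H$ so that $\varphi_*(V) \otimes \OO(c) \otimes p^*H$ is
globally generated. The natural homomorphisms
$(\varphi_*V)^{\otimes m} \to \varphi_*(V^{\otimes m}) \to \varphi_*Q$
are surjective over $U$, because $\varphi$ is affine there. Thus, for some $q$,
there is a homomorphism
\[
\OO(-cm-b)^{\oplus q} \longrightarrow
\varphi_*(Q \otimes T^{-b}) \otimes p^*H^m
\]
on $\PP^1 \times Y$ which is surjective over $U$. Apply the right exact functor
$R^1p_*$, and compose with the Leray homomorphism
$R^1p_* \circ \varphi_* \to R^1f_*$, which is an isomorphism over $U$.
The result is a homomorphism
\[
H^1(\PP^1, \OO_{\PP^1}(-cm-b))^{\oplus q} \otimes_k \OO_Y \longrightarrow
R^1f_*(Q \otimes T^{-b}) \otimes H^m,
\]
defined on the whole of $Y$ and surjective on $U$.
\end{proof}

We state the main theorem with a twist, so that it covers Theorems~\ref{thm:A}
and \ref{thm:B} at once. Let $E$ be a vector bundle of rank $r$ on $X$, $N$ a
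line bundle on $X$, and $a$ a positive integer. With
$\mu : P = \Proj(\bigoplus_j \Sym^j(E)) \to X$ the projective bundle, put
\[
h = f \circ \mu, \qquad \xi = \OO_P(a) \otimes \mu^*N, \qquad
V_m = \mu_*(\xi^m) = \Sym^{am}(E) \otimes N^m.
\]

\begin{Theorem}[$\ch(k) \geq 0$]
\label{thm:main}
Let $f : X \to Y$ be a family of curves which is flat over $y$. Assume that
\begin{enumerate}
\item
$f_*((a c_1(E) + r c_1(N)) \cap [X]) = 0$, and
\item
there is a line bundle $L$ on $X_{\bar{y}}$ such that
$H^0(X_{\bar{y}}, (V_m)_{\bar{y}} \otimes L) = 0$ for all $m$ in an infinite
set $S$ of positive integers.
\end{enumerate}
Then $-h_*(c_1(\xi)^{r+1} \cap [P])$ is weakly positive at $y$.
\end{Theorem}

\begin{proof}
By flatness, $X_y$ has pure dimension one. Replacing $X$ by the variety $X'$ of
Lemma~\ref{lem:pencil} changes neither the hypotheses nor, by the projection
formula, the class in question. So we may assume that $f = p \circ \varphi$,
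with $\varphi$ finite over a neighborhood of $y$. Put $T = \varphi^*\OO(1)$.

Since $T_{\bar{y}}$ is ample, we can fix $b$ such that
$T_{\bar{y}}^b \otimes L$ has a section vanishing at no associated point of
$X_{\bar{y}}$. This section embeds $T_{\bar{y}}^{-b}$ in $L$. Therefore, if we
put
\[
G_m = V_m \otimes T^{-b}, \qquad R_m = R^1f_*(G_m), \qquad
\rho_m = \rank R_m \qquad (m \in S),
\]
then $G_m$ has no non-zero section on $X_{\bar{y}}$, and hence none on $X_y$.

\begin{Claim}
$R_m$ is free at $y$, $c_1(R_m) = -\lambda_h(\xi^m \otimes \mu^*T^{-b})$, and
$\rho_m = O(m^{r-1})$.
\end{Claim}

By flatness, over $\OO_{Y,y}$ there is a finite complex of finite free modules
which computes the cohomology of $G_m$ after any base change \cite[\S5]{Mu}.
If we take it minimal, its $i$-th term has rank $h^i(X_y, (G_m)_y)$, which is
zero for $i \neq 1$. So $R_m$ is free at $y$, and $f_*(G_m)$ vanishes at $y$.
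Being torsion free, $f_*(G_m)$ is zero. For $i \geq 2$, $R^if_*(G_m)$ is
supported on the locus where the fibers have dimension at least two. This locus
has codimension at least two, since its inverse image is a proper closed subset
of $X$. Thus $c_1(R_m) = -\lambda_f(G_m)$, and the second assertion follows
from $R\mu_*(\xi^m \otimes \mu^*T^{-b}) = G_m$. Finally, $c_1(V_m)$ is a
rational multiple of $a c_1(E) + r c_1(N)$, so $V_m$ has degree zero on the
generic fiber $X_{\eta}$ by (1). The Riemann-Roch theorem on this curve gives
\[
\rho_m = -\chi(X_{\eta}, G_m) = -\rank(V_m)\, \chi(X_{\eta}, T^{-b})
= O(m^{r-1}),
\]
and the claim is proved.

\medskip
As $V_m$ is a quotient of $V_1^{\otimes m}$, Proposition~\ref{prop:generation}
gives a line bundle $H$, independent of $m$, such that $R_m \otimes H^m$ is
generated by global sections at $y$. Choose $\rho_m$ global sections forming a
basis at $y$. The homomorphism $\OO_Y^{\oplus \rho_m} \to R_m \otimes H^m$
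which they define is an isomorphism near $y$. So it is injective, and its
cokernel is a torsion sheaf whose support misses $y$. The first Chern class of
this cokernel, namely $c_1(R_m) + m\rho_m c_1(H)$, is therefore semi-ample at
$y$. By the claim and Lemma~\ref{lem:polynomial}, these classes lie in a
finite-dimensional subspace of $\Pic(Y) \otimes \QQ$, and
\[
\lim_{m \in S,\ m \to \infty}
\frac{(r+1)!}{m^{r+1}} \bigl( c_1(R_m) + m\rho_m c_1(H) \bigr)
= -h_*(c_1(\xi)^{r+1} \cap [P]). \qedhere
\]
\end{proof}

To express the conclusion by Chern classes, put $\zeta = c_1(\OO_P(1))$ and
recall from \cite[\S\S3.1--3.2]{Fu} that
\begin{equation}
\label{eqn:segre}
\mu_*(\zeta^j \cap [P]) =
\begin{cases}
0 & (j < r-1), \\
[X] & (j = r-1), \\
c_1(E) \cap [X] & (j = r), \\
(c_1(E)^2 - c_2(E)) \cap [X] & (j = r+1).
\end{cases}
\tag{$*$}
\end{equation}

\begin{Corollary}[$\ch(k) \geq 0$]
\label{cor:sym}
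Under the hypotheses of Theorem~\textup{\ref{thm:B}}, the class
$f_*((c_2(F) - c_1(F)^2) \cap [X])$ is weakly positive at $y$.
\end{Corollary}

\begin{proof}
Take $E = F$, $a = 1$ and $N = \OO_X$ in Theorem~\ref{thm:main}, and use
\eqref{eqn:segre}.
\end{proof}

\section{Relative Bogomolov's inequality in any characteristic}
\label{sec:semistable}

It remains to check hypothesis (2) of Theorem~\ref{thm:main} for semistable
bundles.

Let $C$ be a smooth connected projective curve over an algebraically closed
field. A vector bundle $E$ on $C$ is \emph{strongly semistable} if $g^*E$ is
semistable for every finite morphism $g : C' \to C$ from another such curve.
In characteristic zero every semistable bundle has this property \cite{Gi}.
Indeed, we may enlarge $g$ to a Galois covering. The maximal destabilizing
subbundle of $g^*E$, if there were one, would be Galois invariant. Its generic
fiber would descend, so it would be the pull-back of a destabilizing subbundle
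of $E$.

We use Kleiman's theorem \cite[Chapter~III]{Kl}: if a line bundle $\xi$ on a
projective variety is nef, that is, has non-negative degree on every curve,
then $(c_1(\xi)^{\dim Z} \cdot Z) \geq 0$ for every subvariety $Z$.

\begin{Lemma}[$\ch(k) \geq 0$]
\label{lem:vanishing}
If $E$ is a strongly semistable bundle of rank $r$ on $C$, and $L$ is a line
bundle of negative degree, then
\[
H^0(C, \Sym^{rm}(E) \otimes (\det E)^{-m} \otimes L) = 0
\quad\text{for all $m \geq 1$.}
\]
\end{Lemma}

\begin{proof}
Let $\mu : P \to C$ be the projective bundle of $E$, and put
$\xi = \OO_P(r) \otimes \mu^*(\det E)^{-1}$. Following Miyaoka, we check that
$\xi$ is nef. It is positive on curves in the fibers of $\mu$. The
normalization $C'$ of any other curve comes with a finite morphism
$g : C' \to C$ and a quotient line bundle $Q = \OO_P(1)|_{C'}$ of $g^*E$, and
$\deg(\xi|_{C'}) = r \deg Q - \deg g^*E \geq 0$.

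We have $(c_1(\xi)^r) = r^r \deg E - r \cdot r^{r-1} \deg E = 0$. A non-zero
element of the group in question would be a section of $\xi^m \otimes \mu^*L$,
whose divisor $Z$ would satisfy
\[
(c_1(\xi)^{r-1} \cdot Z) = m\,(c_1(\xi)^r) + r^{r-1} \deg L < 0.
\]
This contradicts Kleiman's theorem.
\end{proof}

We now obtain Theorem~\ref{thm:A}, together with its version in positive
characteristic.

\begin{Corollary}[$\ch(k) \geq 0$]
\label{cor:dis}
Let $f : X \to Y$ be a family of curves which is flat over $y$, with
$X_{\bar{y}}$ reduced. Let $E$ be a vector bundle of rank $r$ on $X$ whose
pull-back to every component of the normalization of $X_{\bar{y}}$ is strongly
semistable. Then $\dis_{X/Y}(E)$ is weakly positive at $y$.
\end{Corollary}

\begin{proof}
We apply Theorem~\ref{thm:main} with $a = r$ and $N = (\det E)^{-1}$, so that
(1) is trivially satisfied. Let $L$ be the inverse of an ample line bundle on
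$X_{\bar{y}}$. On a reduced curve, a section of a vector bundle is zero as soon
as its pull-back to the normalization is zero. So (2) follows from
Lemma~\ref{lem:vanishing}. Writing $c_i = c_i(E)$, we find from
\eqref{eqn:segre} that
\begin{align*}
\mu_*(c_1(\xi)^{r+1} \cap [P])
& = \left( r^{r+1}(c_1^2 - c_2) - (r+1) r^r c_1^2
+ \binom{r+1}{2} r^{r-1} c_1^2 \right) \cap [X] \\
& = -\frac{r^r}{2} \left( 2r c_2 - (r-1) c_1^2 \right) \cap [X].
\end{align*}
Hence the weakly positive class given by Theorem~\ref{thm:main} is
$(r^r/2) \dis_{X/Y}(E)$.
\end{proof}

\end{document}
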